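\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\vc}{vc}
\newcommand{\ASAT}{\textsc{Almost 2-SAT}}
\newcommand{\VCd}{\mathrm{VC}/\textsf{dist-to-}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\title{Subexponential algorithms for Vertex Cover above LP and\\ Almost 2-SAT in minor-free and geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

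\begin{document}
\maketitle

\begin{abstract}
Vertex Cover above LP asks whether a graph $G$ has a vertex cover of size at most $\LP(G)+r$. The gap between the optimum and $\LP(G)$ is at most the deletion distance of $G$ to forests, to bipartite graphs, and even to K\H{o}nig graphs. We solve this problem on $H$-minor-free graphs in randomized time $2^{O(\sqrt r\log r)}n^{O(1)}$ and in deterministic time $n^{O(\sqrt r)}$. To our knowledge, no bound of the form $2^{O(r^{1-\epsilon})}n^{O(1)}$ was known even for planar graphs. The exponent $1/2$ is optimal under the Satisfiability Hypothesis. On $H$-induced-minor-free graphs, and hence on string graphs given without a representation, we obtain randomized time $2^{O(r^{22/23}\log r)}n^{O(1)}$.

All three bounds hold more generally for Almost 2-SAT, parameterized by the number of violated clauses, when the primal graph lies in the class. The main tool is a Voronoi partition of the implication graph, whose sites are the clauses violated by an optimal assignment.
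\end{abstract}

\section{Introduction}

\subsection{Context and motivation}

\paragraph{Structural parameters in geometric graphs.}
\textsc{Vertex Cover} (VC) is solvable in time $2^{O(\sqrt k)}n^{O(1)}$ on $H$-minor-free graphs, where $k$ is the size of the cover~\cite{DFHT}. It is solvable in time $2^{\tilde O(k^{2/3})}n^{O(1)}$ on graphs excluding an induced minor, which include string graphs~\cite{KL,DRSW,LPSXZ}. These bounds exploit no structure that is specific to easy instances, and $k$ is often comparable to $n$.

Bougeret, Bravo and Gon\c{c}alves~\cite{BBG} therefore studied $\VCd\cC$, where the parameter is the size of a given set $X$ with $G\setminus X\in\cC$. They obtained subexponential algorithms in three settings: $\cC$ of bounded treewidth, in a family of classes that includes $H$-minor-free graphs; $\cC$ of bounded treedepth, in string graphs; and $\cC$ the class of disjoint unions of paths, in $s$-string and pseudo-disk graphs. Among the cases they left open are paths in string graphs and forests in $s$-string graphs. They also showed that bounded treewidth is necessary when $\cC$ is minor-closed.

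Here \emph{subexponential} in a parameter $p$ means $2^{O(p^{1-\epsilon})}n^{O(1)}$ for some $\epsilon>0$. This is much stronger than the $2^{o(p)}$ bounds derived for various problems from the recently announced refutations of the Exponential Time Hypothesis (see~\cite{KPSXZ}). We do not use those announcements.

\paragraph{From distance-to-triviality to the LP gap.}
Bounded treewidth is one of two classical reasons for VC to be easy. The other is K\H{o}nig's theorem. Let $\LP(G)$ be the optimum of the linear relaxation of VC. Call a graph \emph{K\H{o}nig} if its vertex cover number $\vc$ equals its matching number. If $G\setminus X$ is K\H{o}nig, for instance a forest or any bipartite graph, then
\begin{equation}\label{eq:gap}
\vc(G)\le \LP(G)+|X|.
\end{equation}
So the parameter $r=k-\LP(G)$ refines all these distances at once. VC is fixed-parameter tractable in $r$~\cite{RO,LNRRS} and has a randomized polynomial kernel~\cite{KW}. Both results are closely tied to \ASAT, which asks for an assignment violating at most $k$ clauses of a 2-CNF formula.

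The usual routes to subexponential time do not apply to these two problems. A large grid has LP gap zero, so the parameter does not bound the treewidth. The same difficulty has been overcome for \textsc{Odd Cycle Transversal} and related undirected problems in planar and minor-free graphs~\cite{LSW,BLLSX,MMNT}. Those algorithms contract connected sets on which the value of one vertex determines all the others. An implication transmits information in one direction only, so a connected set of variables can have exponentially many valid assignments. This leads to the following question.

\medskip\noindent
\textbf{Do Vertex Cover above LP and Almost 2-SAT admit subexponential algorithms on planar graphs, and on the usual generalizations of planar graphs?}

\paragraph{Our results.}
The answer is yes. The \emph{primal graph} of a formula $\phi$ has its $n$ variables as vertices, two of them being adjacent if they occur in a common clause. We also allow \emph{hard} clauses, which may not be violated. Our randomized algorithms never accept a no-instance, and accept a yes-instance with probability at least $1/2$.

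\begin{theorem}\label{thm:minor}
For every fixed graph $H$, \ASAT{} on formulas with an $H$-minor-free primal graph can be solved
\begin{enumerate}
\item[(a)] deterministically in time $n^{O(\sqrt k)}|\phi|^{O(1)}$, and
\item[(b)] by a randomized algorithm in time $2^{O(\sqrt k\log k)}|\phi|^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:induced}
For every fixed graph $H$, \ASAT{} on formulas with an $H$-induced-minor-free primal graph can be solved by a randomized algorithm in time $2^{O(k^{22/23}\log k)}|\phi|^{O(1)}$.
\end{theorem}

\begin{corollary}\label{cor:vc}
Deciding whether $\vc(G)\le\LP(G)+r$ takes randomized time $2^{O(\sqrt r\log r)}n^{O(1)}$ on $H$-minor-free graphs, and $2^{O(r^{22/23}\log r)}n^{O(1)}$ on $H$-induced-minor-free graphs. The same bounds, with $|X|$ in place of $r$, hold for $\VCd\cC$ for every class $\cC$ of K\H{o}nig graphs.
\end{corollary}

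We are not aware of an earlier subexponential algorithm even for planar graphs and the distance to bipartite graphs. Corollary~\ref{cor:vc} covers the two open cases of~\cite{BBG} mentioned above. It also shows that treewidth stops being the dividing line when $\cC$ is only hereditary. No algorithm in this paper needs an embedding or a representation.

The exponent in Theorem~\ref{thm:minor} is conditionally optimal (Section~\ref{sec:negative}). We do not expect the one in Theorem~\ref{thm:induced} to be.

\subsection{Organisation of the paper}
Section~\ref{sec:tech} explains the ideas and their origins, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:xp} proves Theorem~\ref{thm:minor}(a). Section~\ref{sec:soft} reduces the number of clauses that may be violated. Section~\ref{sec:fpt} derives Theorems~\ref{thm:minor}(b) and~\ref{thm:induced}. Two structural statements used on the way are proved in Section~\ref{sec:graph}. Section~\ref{sec:negative} gives the lower bound, and Section~\ref{sec:conclusion} lists open problems.

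\section{Algorithmic techniques}\label{sec:tech}

\subsection{Voronoi cells in the implication graph}
Fix an optimal assignment and read each clause as two implications. After a standard reduction rule, every literal implies a contradiction. From any true literal we can therefore follow implications until we meet a violated clause. Consider the shortest such path. All its literals are true, because it stops at the first violated clause. It is also determined by its two ends, because it is a shortest path in a graph that does not depend on the assignment.

These paths form a spanning forest of the primal graph with at most $2k$ trees. In a planar graph, such a forest contains $O(\sqrt k)$ paths whose union is a balanced separator. This separator may be huge. Nevertheless, $O(\sqrt k)$ literals describe both the separator and the values on it, so we can guess it and recurse.

The idea of guessing a separator from the Voronoi diagram of an unknown solution is due to Marx and Pilipczuk~\cite{MP}, who work with undirected distances in planar graphs. Separators made of tree paths go back to Lipton and Tarjan~\cite{LT}, and to Abraham and Gavoille~\cite{AG} for minor-free graphs. We treat vortices as in~\cite{DMW}.

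\subsection{Making almost all clauses hard}
The guess above costs $O(\sqrt k\log n)$ bits, and we must replace $n$ by $k$ without leaving the graph class. We show that, with probability $2^{-O((k/t)\log t)}$, one can pass to an equivalent formula in which only $O(kt^{10})$ clauses may be violated. Its primal graph is an induced subgraph of the original one.

The reduction branches on trees of implications that raise the LP value by $\Omega(t)$. If there are many nearly disjoint such trees, a random one contains no violated clause. Otherwise we obtain a metric in which every ball is enclosed by a cut of size less than $t$. Few clauses per pair of such cuts are relevant, and few pairs are needed.

This part uses LP-guided branching~\cite{LNRRS,IWY} and multiplicative weights~\cite{GK}. It also uses a local form of the irrelevant-element argument of Kratsch and Wahlstr\"om~\cite{KW}.

\subsection{Removing the remaining variables}
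For minor-free graphs we take $t\approx\sqrt k$. We then shrink the hard part to a minor of size $k^{O(1)}$, in the manner of reachability-preserving minors~\cite{GHP}.

For induced-minor-free graphs we take a smaller $t$, and eliminate all variables that occur only in hard clauses. This preserves the exclusion of some induced minor, since two chains of implications that touch create an implication between their ends. A related statement for torsos appears in~\cite{LPSXZ}. We finish by degree branching and separators, as in~\cite{BR,KL}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}
Logarithms are binary, and hidden constants may depend on $H$.

A \emph{formula} is a set of variables with a multiset of clauses $(a\vee b)$, each declared \emph{hard} or \emph{soft}. We allow $a=b$ and discard clauses with $a=\neg b$. The primal graph of $\phi$ is denoted by $G_\phi$.

The \emph{implication graph} has the literals as vertices. Each clause $(a\vee b)$ gives two \emph{twin} arcs $\neg a\to b$ and $\neg b\to a$. Their capacity is $1$ if the clause is soft and $\infty$ if it is hard. Every path from $u$ to $v$ has a twin path from $\neg v$ to $\neg u$. A \emph{hard path} uses only hard arcs.

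For a set $U$ of literals, $\var(U)$ is its set of variables and $\neg U$ is its set of negations. We write $d(U)$, or $d_\phi(U)$, for the total capacity of the arcs leaving $U$. The set $U$ is \emph{consistent} if $U\cap\neg U=\emptyset$. A clause \emph{meets} $U$ if it has a variable in $\var(U)$. For consistent $U$, a clause has an arc leaving $U$ if and only if it meets $U$ and has no literal in $U$.

An \emph{assignment} $\beta$ is a consistent set containing a literal of each variable; these are the true literals. We put $\cost(\beta)=d(\beta)/2$. This is the number of violated clauses if all of them are soft, and $\infty$ otherwise. The minimum cost is $\opt(\phi)$. The minimum cost of an assignment containing a set $A$ is $\opt(\phi,A)$.

To \emph{fix} a consistent set $A$, we delete its variables and the clauses that it satisfies. We replace $(a\vee b)$ by $(b\vee b)$ if only $a$ is falsified. Clauses with both literals falsified are deleted, and their cost is recorded. The primal graph becomes $G_\phi\setminus\var(A)$.

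\subsection{Graph classes}
An \emph{induced minor} of a graph is obtained by deleting vertices and contracting edges. String graphs exclude the $1$-subdivision of $K_5$ as an induced minor. The next theorem was stated in~\cite{KL}, and a corrected proof is given in~\cite{DRSW}.

\begin{theorem}[\cite{KL,DRSW}]\label{thm:sep}
Every $H$-induced-minor-free graph with $n$ vertices and $m$ edges has a set of $O(1+\sqrt m)$ vertices whose removal leaves components with at most $2n/3$ vertices.
\end{theorem}

A graph $J$ is \emph{$h$-almost-embeddable} if, for some set $A$ of at most $h$ \emph{apices}, we have $J\setminus A=J_0\cup J_1\cup\dots\cup J_{h'}$ with $h'\le h$, where:
\begin{itemize}
\item $J_0$ is embedded in a surface of Euler genus at most $h$, and the \emph{vortices} $J_1,\dots,J_{h'}$ are pairwise disjoint;
\item the vortices have pairwise disjoint closed discs in the surface, and the disc of $J_i$ meets $J_0$ exactly in the vertices $u_1,\dots,u_p$ of $J_0\cap J_i$, which lie on its boundary in this order;
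\item $J_i$ has a path decomposition $(B_{u_1},\dots,B_{u_p})$ with $u_j\in B_{u_j}$ and $|B_{u_j}|\le h$.
\end{itemize}
The $u_j$ are called \emph{society vertices}. In a tree decomposition, an \emph{adhesion set} is the intersection of two adjacent bags. The \emph{torso} of a bag is the subgraph it induces, with each of its adhesion sets made a clique.

\begin{theorem}[Robertson and Seymour~\cite{RS}]\label{thm:rs}
For every $H$ there is $h$ such that every $H$-minor-free graph has a tree decomposition with $h$-almost-embeddable torsos and adhesion sets of size at most $h$.
\end{theorem}

In a rooted forest, the \emph{root path} of a vertex is the path from it to the root of its tree.

\subsection{Problems}
\ASAT{} asks, given $(\phi,k)$, whether $\opt(\phi)\le k$. We assume that $k$ is at most the number of soft clauses. The cases $k\le1$ are solved by polynomially many calls to 2-SAT.

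\begin{proof}[Proof of Corollary~\ref{cor:vc} from Theorems~\ref{thm:minor} and~\ref{thm:induced}]
Compute a half-integral maximum fractional matching $y$ of $G$. Thus $\sum_e y_e=\LP(G)$. Put $y(v)=\sum_{e\ni v}y_e$. Use the vertices as variables. For each edge $e=uv$, add the hard clause $(u\vee v)$ and $2y_e$ soft copies of $(\neg u\vee\neg v)$. For each vertex $v$, add $2-2y(v)$ soft copies of $(\neg v\vee\neg v)$.

The primal graph is $G$. The assignments of finite cost are the vertex covers $C$, and the cost of $C$ is
\[
\sum_e 2y_e(|C\cap e|-1)+\sum_{v\in C}(2-2y(v))=2(|C|-\LP(G)).
\]
So we take the budget $\lfloor2r\rfloor$. The last statement follows from~\eqref{eq:gap}.
\end{proof}

\subsection{Preliminary lemmas}
For an assignment $\gamma$ and a consistent set $U$, let $\gamma[U]=U\cup(\gamma\setminus\neg U)$. We call this \emph{overwriting} $\gamma$ with $U$. The first lemma is immediate from the definitions.

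\begin{lemma}\label{lem:over}
If $d(U)<\infty$, then $\gamma[U]$ violates at most $d(U)$ clauses meeting $U$, all of them soft. Every other clause has the same value under $\gamma$ and $\gamma[U]$. Hence, if $\cost(\gamma)\le\cost(\gamma[U])<\infty$, then $\gamma$ violates at most $d(U)$ clauses meeting $U$.
\end{lemma}

An \emph{autarky} is a nonempty consistent set $U$ with $d(U)=0$. Overwriting with an autarky creates no violated clause, so fixing it preserves the optimum. A formula is \emph{reduced} if it has no autarky. Equivalently, the set of literals reachable from each literal is inconsistent. We can thus reduce a formula in polynomial time.

For a set $T$ of literals, let $\rho(T)$ be the minimum of $d(U)$ over consistent sets $U\supseteq T$. If $T$ is inconsistent, then $\rho(T)=\infty$.

\begin{lemma}\label{lem:rho}
If $T$ is consistent, then $\rho(T)$ is the value of a maximum flow from $T$ to $\neg T$, and a minimizer can be found in polynomial time. For any $T$ and any integer $t\ge1$ with $\rho(T)\ge t$, we can find $T'\subseteq T$ with $|T'|\le2t$ and $\rho(T')\ge t$.
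\end{lemma}
\begin{proof}
Let $U$ be the source side of a minimum cut between $T$ and $\neg T$, and let $U^*=\{u:\neg u\notin U\}$. Taking twins shows that $U^*$ is also a minimum cut. By submodularity so is $U\cap U^*$, and this set is consistent.

For the second statement, take two opposite literals if $T$ is inconsistent. Otherwise decompose an integral flow of value $t$ into $t$ paths. Take their first literals and the negations of their last literals.
\end{proof}

\begin{lemma}\label{lem:extend}
Suppose that the hard clauses are satisfiable. A consistent set $\gamma$ extends to an assignment of finite cost if and only if no hard path goes from $\gamma$ to $\neg\gamma$.
\end{lemma}
\begin{proof}
Necessity is clear. For sufficiency, let $U$ be the set of literals reachable from $\gamma$ by hard paths. If $u,\neg u\in U$, then a path to $u$ followed by the twin of a path to $\neg u$ goes from $\gamma$ to $\neg\gamma$. So $U$ is consistent and $d(U)<\infty$. Overwrite any assignment of finite cost with $U$.
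\end{proof}

\section{An \texorpdfstring{$n^{O(\sqrt k)}$}{n\^{}O(sqrt k)} algorithm for minor-free graphs}\label{sec:xp}

\subsection{Algorithm definition}
In a formula $\psi$, number the arcs and give the $i$-th arc length $2^i$. Paths with different arc sets then have different lengths. The shortest path from one literal to another, when it exists, is called \emph{canonical}.

\begin{lemma}\label{lem:voronoi}
Let $\psi$ be reduced and let $\beta$ violate at most $k$ clauses. Then $G_\psi$ has a spanning rooted forest with at most $2k$ trees in which, for every root path, the true literals of its variables form a canonical path.
\end{lemma}
\begin{proof}
Call the tail of an arc leaving $\beta$ a \emph{site}. There are at most $2k$ sites. Let $v\in\beta$. As $\psi$ is reduced, $v$ reaches a false literal, and hence a site. Let $\Pi(v)$ be the unique shortest path from $v$ to the set of sites. It is canonical. Only its last literal is a site, so it uses no arc leaving $\beta$ and lies in $\beta$. If $u$ lies on $\Pi(v)$, then $\Pi(u)$ is a suffix of $\Pi(v)$.

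The paths $\Pi(v)$ therefore form a forest on $\beta$ rooted at the sites. Now identify each true literal with its variable.
\end{proof}

The following separator theorem is proved in Section~\ref{sec:forest}.

\begin{theorem}\label{thm:forest}
For every $H$ there is a constant $c$ with the following property. Let $G$ be $H$-minor-free and let $\cE$ be a multiset of at most $k$ cliques of $G$. Then there is a set $A$ of at most $c$ vertices such that the following holds for every rooted forest $F\subseteq G\setminus A$ with at most $q$ trees. There is a union $Y$ of at most $c\sqrt q$ root paths of $F$ such that every component of $G[V(F)]\setminus Y$ intersects at most $k/2$ members of $\cE$.
\end{theorem}

\noindent\textbf{Algorithm $\mathrm{Solve}(\phi,k)$.}
\begin{enumerate}
\item If $k=0$, run 2-SAT on all clauses. Return a satisfying assignment if there is one, and any assignment otherwise.
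\item For every consistent set of at most $c$ literals, fix it. Then fix autarkies until the formula $\psi$ is reduced.
\item For every choice of at most $c\sqrt{2k}$ canonical paths of $\psi$ whose union is consistent, fix this union. Call $\mathrm{Solve}(\cdot,\lfloor k/2\rfloor)$ on each connected component of what remains, and combine the results into an assignment of $\phi$.
\item Return the cheapest assignment found.
\end{enumerate}

\subsection{Correctness and running time}
\begin{proof}[Proof of Theorem~\ref{thm:minor}(a)]
We show by induction on $k$ that Solve returns an optimal assignment whenever $\opt(\phi)\le k$. The case $k=0$ is clear.

Let $\beta$ be optimal, and let $\cE$ consist of the variable sets of its violated clauses. Take $A$ from Theorem~\ref{thm:forest}, and consider the choice in Step~2 that agrees with $\beta$ on exactly the variables of $A$. Overwrite $\beta$ with the autarkies fixed in that step. It stays optimal, and it violates no new clause.

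Let $F$ be the forest of Lemma~\ref{lem:voronoi} for $\psi$ and $\beta$. Then $F\subseteq G_\phi\setminus A$ and $G_\psi=G_\phi[V(F)]$. Take $Y$ from Theorem~\ref{thm:forest} with $q=2k$. By Lemma~\ref{lem:voronoi}, some choice in Step~3 fixes exactly the true literals of $Y$. In each remaining component, $\beta$ violates at most $\lfloor k/2\rfloor$ clauses. By induction all components are solved optimally. So the combined assignment costs at most $\cost(\beta)$.

A canonical path is given by its two ends. A call therefore makes $n^{O(\sqrt k)}$ recursive calls, all on formulas whose primal graphs are induced subgraphs of $G_\phi$. Since $\sum_{i\ge0}\sqrt{k/2^i}=O(\sqrt k)$, there are $n^{O(\sqrt k)}$ calls in total.
\end{proof}

\section{Reducing the number of soft clauses}\label{sec:soft}

This section proves the following statement, which holds for arbitrary primal graphs.

\begin{theorem}\label{thm:soft}
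There is a randomized polynomial-time algorithm that, given $(\phi,k)$ and an integer $2\le t\le k$, outputs $(\phi',k')$ such that:
\begin{itemize}
\item $k'\le2k$, $G_{\phi'}$ is an induced subgraph of $G_\phi$, and $\phi'$ has $O(kt^{10})$ soft clauses;
\item if $\opt(\phi)>k$, then $\opt(\phi')>k'$;
\item if $\opt(\phi)\le k$, then $\opt(\phi')\le k'$ with probability $2^{-O((k/t)\log t)}$.
\end{itemize}
\end{theorem}

Throughout the section, $W=32kt^2$.

\subsection{Residual formulas}
\begin{lemma}\label{lem:residual}
Let $\lambda=\rho_\phi(A)<\infty$. In polynomial time we can find a consistent set $\bar A\supseteq A$ and a reduced formula $\psi$ with $G_\psi=G_\phi\setminus\var(\bar A)$ such that
\begin{equation}\label{eq:res}
d_\psi(U)=2d_\phi(\bar A\cup U)-2\lambda
\end{equation}
for every consistent set $U$ of literals of $\psi$. Moreover, $\opt(\psi)=2\opt(\phi,A)-\lambda$.
\end{lemma}
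\begin{proof}
Take an integral acyclic maximum flow from $A$ to $\neg A$ and add its twin flow. The result has value $2\lambda$, and it sends the same amount $g_c$ through both arcs of each clause $c$. For soft $c$ we have $g_c\le2$.

Define $\psi_0$ as follows. Keep the hard clauses, and replace each soft clause $c$ by $2-g_c$ copies. For every clause $c=(a\vee b)$, hard or soft, also add $g_c$ soft copies of $(\neg a\vee\neg b)$. The primal graph is unchanged. The implication graph of $\psi_0$ is the residual graph of our flow for the doubled capacities. Hence
\[
d_{\psi_0}(U)=2d_\phi(U)-2\lambda\qquad\text{for every consistent }U\supseteq A.
\]

In particular, a minimizer for $\rho_\phi(A)$ has $d_{\psi_0}=0$. Fix it in $\psi_0$, and then fix autarkies until the formula is reduced. Let $\psi$ be the result and $\bar A$ the set of all fixed literals. Every clause of $\psi_0$ meeting $\bar A$ is satisfied by $\bar A$. So $d_\psi(U)=d_{\psi_0}(\bar A\cup U)$, which gives~\eqref{eq:res}.

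Finally, overwriting an assignment that contains $A$ with $\bar A$ does not increase its cost in $\psi_0$, and hence not in $\phi$. The last claim now follows from~\eqref{eq:res}.
\end{proof}

\subsection{Witnesses or a metric}
A \emph{witness} is a triple $(v,T,B)$, where $v$ is a literal, $T$ is a set of literals with $\rho(T)\ge t$, and $B$ is a set of soft clauses. We require that every literal of $T$ be reachable from $v$ using only hard arcs and arcs of $B$.

Given weights $w\ge0$ on the soft clauses, give both arcs of $c$ length $w(c)$, and give hard arcs length $0$. The resulting directed distance satisfies $\dist(a,b)=\dist(\neg b,\neg a)$.

\begin{lemma}\label{lem:mwu}
Given $\psi$ with $m\ge2$ soft clauses, we can find in polynomial time one of the following:
\begin{enumerate}
\item[(a)] a nonempty list of witnesses in which each soft clause lies in at most a $\frac1{2kt}$ fraction of the sets $B$;
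\item[(b)] weights $w$ of total $W$ and, for every literal $v$, a consistent set $U_v$ with $d(U_v)<t$ that contains all $u$ with $\dist(v,u)\le5$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $x(c)=1$ for all soft clauses, and run $L=\lceil(W/t)\log m\rceil$ rounds. In each round let $w$ be $x$ scaled to total $W$. If every set $\{u:\dist(v,u)\le5\}$ has $\rho<t$, we obtain~(b).

Otherwise, Lemma~\ref{lem:rho} gives a literal $v$ and a set $T$ of at most $2t$ literals within distance $5$ from $v$, with $\rho(T)\ge t$. Let $B$ be the set of soft clauses on one shortest path from $v$ to each literal of $T$. Then $w(B)\le10t$. Record $(v,T,B)$ and double $x$ on $B$.

Each round multiplies the total of $x$ by at most $1+10t/W$. If a clause lies in $j$ of the $L$ recorded sets, then $2^j\le m e^{10tL/W}$. Thus $j\le\log m+15tL/W\le16tL/W=L/(2kt)$.
\end{proof}

\subsection{Irrelevant clauses}
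For a consistent set $U$, a \emph{$U$-route} is a walk that stays in $U$ until its last arc, which leaves $U$. Routes are \emph{disjoint} if no two of them share a soft arc.

\begin{lemma}\label{lem:link}
Let $\beta$ be an optimal assignment of finite cost and let $U$ be consistent. Let $c_1,\dots,c_s$ be distinct clauses violated by $\beta$, and let $a_i\in U$ be a literal of $c_i$. Then there are disjoint $U$-routes starting at $a_1,\dots,a_s$ whose arcs all have their tails in $U\setminus\beta$.

If $a\in U$ is a literal of a clause violated by every optimal assignment, then there are $s+1$ such routes, starting at $a_1,\dots,a_s$ and $a$.
\end{lemma}
\begin{proof}
Let $F=U\setminus\beta$. For $Y\subseteq F$, let $o(Y)$ be the capacity of the arcs from $Y$ to literals that are in $F\setminus Y$ or outside $U$.

Consider a clause satisfied by $\beta$ and violated by $\beta[Y]$. It has the form $(\neg y\vee b)$ with $y\in Y$, where $b\in\neg Y$ or $b\notin\beta\cup Y$. In the first case $b\notin U$, by consistency. In the second case $b\in F\setminus Y$ or $b\notin U$. So its arc $y\to b$ is counted in $o(Y)$.

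On the other hand, $\beta[Y]$ satisfies every $c_i$ with $a_i\in Y$. Optimality of $\beta$ gives $|\{i:a_i\in Y\}|\le o(Y)$. If $a\in Y$, the inequality is strict, since otherwise $\beta[Y]$ would be an optimal assignment containing $a$. Both statements follow from the max-flow min-cut theorem.
\end{proof}

Given a digraph and a set of sinks, the vertex sets that can be linked to the sinks by vertex-disjoint paths form a matroid, called a \emph{gammoid}. A linear representation of it over a large prime field can be computed in randomized polynomial time, with exponentially small error probability~\cite{Marx,KW}.

\begin{lemma}\label{lem:irrelevant}
Suppose that the optimum is finite. Let $U,U'$ be consistent sets with $d(U),d(U')<t$. Let $\Gamma$ be a set of more than $t^3$ soft clauses $(a\vee b)$ with $a\in U$ and $b\in U'$. In randomized polynomial time, with exponentially small error probability, we can find a clause of $\Gamma$ satisfied by some optimal assignment.
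\end{lemma}
\begin{proof}
Take as ground set the literals of $U$ and the soft arcs with tail in $U$. Call a subset independent if its elements are the starts (first literals or first arcs) of disjoint $U$-routes. This is a gammoid. Indeed, take the arcs leaving $U$ as sinks, and join every other element to each soft arc that can follow it after a hard path. Its rank is less than $t$.

Let $x$ be a representation with vectors of dimension less than $t$. Define $x'$ in the same way for $U'$, over the same field. For $c=(a\vee b)\in\Gamma$, put $\tau_c=x(a)\otimes x'(b)$. Repeat $t$ times: remove from $\Gamma$ a set of clauses whose tensors form a basis of the span of the remaining tensors. This removes at most $t^3$ clauses. Output a clause $c=(a\vee b)$ that is left.

Suppose that every optimal assignment violates $c$, and let $\beta$ be optimal. Let $E$ be the set of arcs leaving $U\cap\beta$. They are all soft. Those that leave $U$ are routes by themselves. The others end in $U\setminus\beta$ and belong to violated clauses. These clauses are distinct, because two twin arcs cannot both lie inside a consistent set. By Lemma~\ref{lem:link}, $E\cup\{a\}$ is independent.

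For $u\in U\cap\beta$, every route from $u$ uses an arc of $E$. So $E\cup\{u\}$ is dependent, and $x(u)$ lies in the span of $x(E)$. Hence there is a linear functional $f$ with $f(x(a))\ne0$ that vanishes on $x(u)$ for all $u\in U\cap\beta$. Choose $f'$ in the same way for $U'$ and $b$.

Then $f\otimes f'$ is nonzero on $\tau_c$, and it vanishes on the tensor of every clause of $\Gamma$ satisfied by $\beta$. Each of the $t$ removed bases spans $\tau_c$, so each contains a clause violated by $\beta$. Thus $\beta$ violates $t>d(U)$ clauses meeting $U$, contradicting Lemma~\ref{lem:over}.
\end{proof}

\subsection{Choosing the clauses that stay soft}
\begin{lemma}\label{lem:final}
Let $\psi$ be reduced, with $w$ and $(U_v)$ as in Lemma~\ref{lem:mwu}(b). In randomized polynomial time we can make all but $O(kt^{10})$ of its soft clauses hard. If $\opt(\psi)\le2k$, the optimum is unchanged with probability at least $\frac14e^{-384k/t}$.
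\end{lemma}
\begin{proof}
All distances below are those of $\psi$ and $w$.

\paragraph{Tracks.}
We greedily build a family $\cP$ of vertex-disjoint paths, called tracks. Suppose that some path from $a$ to $b$, with $\dist(a,b)\ge1$, has no literal on a track except possibly $b$. Take its shortest prefix of length at least $1$, delete the last literal, and add the rest to $\cP$.

Each track has length less than $1$. The arcs of the chosen prefixes have distinct tails, and all arcs together have length $2W$. So $|\cP|\le2W$. When the process stops, we have:
\begin{itemize}
\item[(T)] If a path from $a$ to $b$ has no literal on a track except possibly $b$, then $\dist(a,b)<1$.
\end{itemize}
Since $\psi$ is reduced, every literal $a$ reaches a literal outside $U_a$, at distance more than $5$. By (T), a path to that literal meets a track, and it first does so at distance less than $1$ from $a$.

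For a path $S$ of length less than $1$, let $z_S$ be the negation of its last literal, and put $U_S=U_{z_S}$. Taking twins gives:
\begin{itemize}
\item[(Z)] If $\dist(a,y)<1$ for some $y$ on $S$, then $\dist(z_S,\neg a)<2$.
\end{itemize}
In particular, the sets $U_P$ with $P\in\cP$ cover all literals.

\paragraph{A locally optimal assignment.}
Overwrite an arbitrary assignment with every $U_P$, $P\in\cP$, in turn. By Lemma~\ref{lem:over} the result costs at most $2Wt$. Continue to overwrite with sets $U_P$ as long as this lowers the cost, and call the final assignment $\alpha$. By Lemma~\ref{lem:over}, $\alpha$ violates fewer than $t$ clauses meeting any given $U_P$.

Let $\cS$ consist of $\cP$ and of the tails of the arcs leaving $\alpha$, viewed as one-literal paths. Then $|\cS|\le2W+4Wt\le5Wt$.

\paragraph{Ranks.}
For $S\in\cS$, list the tracks $P\in\cP$ such that $\dist(z_P,y)<4$ for some $y$ on $S$. Sort them by the position on $S$ of the first such $y$, breaking ties arbitrarily. Let $\rk(S,P)\ge1$ be the position of $P$ in this list. Since $S$ has length less than $1$, we have:
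\begin{itemize}
\item[(R)] If $y$ is on $S$ and $\dist(z_P,y)<4$, then $y\in U_{P'}$ for at least $\rk(S,P)$ tracks $P'\in\cP$.
\end{itemize}

\paragraph{The selection.}
\emph{Protect} the soft clauses that have weight at least $1$, or are violated by $\alpha$, or have an arc leaving some $U_S$ with $S\in\cS$. There are $O(Wt^2)$ of them, and they will stay soft.

Let $\Gamma(S,P)$ be the set of unprotected soft clauses $(a\vee b)$ with $a\in U_P$ and $b\in U_S$. While one of these sets has more than $t^3$ clauses, apply Lemma~\ref{lem:irrelevant} to the current formula and make the returned clause hard. The values $d(U_S)$ do not change, by protection. With probability at least $1/2$ no error occurs, and then the resulting formula $\psi_1$ has the same optimum as $\psi$.

Next, sample each listed pair $(S,P)$ independently with probability $(1-t^{-4})^{\rk(S,P)}$. The expected number of sampled pairs is at most $|\cS|t^4\le160kt^7$. If more than $322kt^7$ pairs are sampled, discard them all. Make hard every unprotected soft clause that is not in $\Gamma(S,P)$ for a sampled pair. Only $O(kt^{10})$ soft clauses remain.

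\paragraph{Success probability.}
Assume that $\opt(\psi_1)=\opt(\psi)\le2k$. Let $\beta$ be optimal for $\psi_1$, and hence for $\psi$. Let $c_1,\dots,c_s$ be the unprotected clauses that it violates. They are satisfied by $\alpha$, so we can write $c_i=(a_i\vee b_i)$ with $a_i\in\alpha$. Lemma~\ref{lem:link}, applied in $\psi$ with $U=\alpha$, gives disjoint $\alpha$-routes $R_i$ starting at the $a_i$. We may take them to be paths.

The tail of the last arc of $R_i$ belongs to $\cS$. Let $y_i$ be the first literal of $R_i$ that lies on a member $S_i$ of $\cS$. By (T), $\dist(a_i,y_i)<1$. Let $P_i\in\cP$ contain a literal at distance less than $1$ from $b_i$. By (Z) and $w(c_i)<1$,
\[
\dist(z_{S_i},b_i)<3,\qquad\dist(z_{P_i},a_i)<3,\qquad\dist(z_{P_i},y_i)<4.
\]
So the pair $(S_i,P_i)$ is listed, and $c_i\in\Gamma(S_i,P_i)$.

Fix $P\in\cP$. If $y_i\in U_P$, then either $R_i$ uses an arc leaving $U_P$, or its last arc belongs to a clause that meets $U_P$ and is violated by $\alpha$. There are fewer than $t$ arcs of the first kind and fewer than $2t$ of the second, and all are soft. So $y_i\in U_P$ for fewer than $3t$ indices $i$. By (R),
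\[
\sum_{i=1}^s\rk(S_i,P_i)\le3t|\cP|\le192kt^3.
\]
All pairs $(S_i,P_i)$ are therefore sampled with probability at least $(1-t^{-4})^{192kt^3}\ge e^{-384k/t}$. Condition on this event. By Markov's inequality, at most $320kt^7$ other pairs are sampled with probability at least $1/2$. As $s\le2k$, nothing is then discarded, and every clause violated by $\beta$ stays soft.
\end{proof}

\subsection{Algorithm definition and analysis}
\noindent\textbf{Algorithm $\mathrm{Reduce}(\phi,k,t)$.} Start with $A=\emptyset$ and repeat the following.
\begin{enumerate}
\item Let $\lambda=\rho_\phi(A)$. If $\lambda>2k$, output the empty formula with budget $-1$. Otherwise compute $\bar A$ and $\psi$ by Lemma~\ref{lem:residual}, and put $k'=2k-\lambda$.
\item If $\psi$ has at most one soft clause, output $(\psi,k')$. Otherwise apply Lemma~\ref{lem:mwu}.
\item In outcome (b), apply Lemma~\ref{lem:final} and output the resulting formula with budget $k'$.
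\item In outcome (a), choose a uniformly random witness $(v,T,B)$ from the list. With probability $1/t$ set $A=\bar A\cup T$. Otherwise set $A=\bar A\cup\{\neg v\}$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:soft}]
By~\eqref{eq:res}, the first choice in Step~4 raises $\lambda$ by at least $t/2$. The second raises it by at least $1$, since $\psi$ is reduced and $\lambda$ is an integer. So there are $O(k)$ iterations. The first item of the theorem is clear. The second holds because $\opt(\psi)\le k'$ if and only if $\opt(\phi,A)\le k$, and making clauses hard cannot lower the optimum.

Call $A$ \emph{good} if $\opt(\phi,A)\le k$. A good set has $\lambda\le2k$. Let $\epsilon=4(\log t)/t$. We claim that, from a good set, the algorithm stops in Step~2 or~3 with a good set with probability at least $e^{-\epsilon(2k-\lambda)}$. We use downward induction on $\lambda$. Only Step~4 needs an argument.

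Let $\beta$ be optimal for $\psi$. It violates at most $2k$ clauses. So with probability at least $1-1/t$, it violates no clause of $B$. In that case either $v\in\beta$, so that $T\subseteq\beta$ and $\bar A\cup T$ is good, or $\bar A\cup\{\neg v\}$ is good. By induction, the probability in the claim is at least
\[
\Big(1-\frac1t\Big)\min\Big\{\frac{e^{\epsilon t/2}}{t},\ \Big(1-\frac1t\Big)e^{\epsilon}\Big\}\cdot e^{-\epsilon(2k-\lambda)}.
\]
The factor in front is at least $1$, because $e^{\epsilon t/2}\ge t^2$ and $(1-1/t)^2\ge e^{-4/t}\ge e^{-\epsilon}$. This proves the claim. Together with Lemma~\ref{lem:final}, it gives the third item.
\end{proof}

\section{Subexponential algorithms for \texorpdfstring{\ASAT}{Almost 2-SAT}}\label{sec:fpt}

Call a variable, and each of its literals, a \emph{terminal} if it occurs in a soft clause. In this section we first reject any formula whose hard clauses are unsatisfiable.

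\subsection{Minor-free graphs}
\begin{lemma}\label{lem:compress}
Given an instance $(\psi,k)$ with $N$ soft clauses, we can compute in polynomial time an equivalent instance with budget at most $k$ and $O(N^4)$ variables, whose primal graph is a minor of $G_\psi$.
\end{lemma}
\begin{proof}
Apply two rules exhaustively. If a hard path goes from $u$ to $\neg u$, fix $\neg u$ and subtract the recorded cost from the budget. Otherwise, if an arc $u\to v$ lies on a hard cycle, substitute $u$ for $v$; this contracts an edge of the primal graph. Afterwards the hard arcs form an acyclic graph, and no hard path contains both literals of a variable.

Give both arcs of the $i$-th hard clause length $2^i$. A hard path is determined by its first literal and its set of clauses. Hence shortest hard paths are unique, and the twin of a shortest path is shortest. Select the shortest hard path for every ordered pair of terminal literals for which one exists. Delete the hard clauses used by none of these $O(N^2)$ paths. By Lemma~\ref{lem:extend}, the optimum is unchanged.

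By acyclicity and uniqueness, two selected paths that meet intersect in a subpath. Mark the terminals, and the variables at the ends of these subpaths. There are $O(N^4)$ marked variables.

Consider an unmarked variable $x$. If it occurs in no clause, delete it. Otherwise all selected paths through the literal $x$ enter by the same arc and leave by the same arc. The selected paths are closed under twins, so $x$ occurs in exactly two clauses, $(\neg a\vee x)$ and $(\neg x\vee b)$. Replace them by the hard clause $(\neg a\vee b)$ and delete $x$. This contracts an edge and preserves the optimum. Every other unmarked variable keeps its number of positive and negative occurrences, so we can remove them all in this way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}(b)]
Apply Theorem~\ref{thm:soft} with $t=\lceil\sqrt k\rceil$, and then Lemma~\ref{lem:compress}. The result has an $H$-minor-free primal graph, $k^{O(1)}$ variables and budget at most $2k$. Theorem~\ref{thm:minor}(a) decides it in time $2^{O(\sqrt k\log k)}$. One trial succeeds with probability $2^{-O(\sqrt k\log k)}$, so $2^{O(\sqrt k\log k)}$ trials suffice.
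\end{proof}

\subsection{Induced-minor-free graphs}
The \emph{projection} $\psi^*$ of $\psi$ has the terminals as variables and the same soft clauses. It has the hard clause $(\neg a\vee b)$ whenever $a\ne b$ are terminal literals and some hard path of $\psi$ from $a$ to $b$ has no terminal in its interior. By Lemma~\ref{lem:extend}, $\opt(\psi^*)=\opt(\psi)$.

Let $H'$ be obtained from $H$ by subdividing every edge three times. The next lemma is proved in Section~\ref{sec:projection}.

\begin{lemma}\label{lem:projection}
If $G_\psi$ is $H$-induced-minor-free, then $G_{\psi^*}$ is $H'$-induced-minor-free.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:induced}]
Apply Theorem~\ref{thm:soft} with $t=\lceil k^{1/23}\rceil$ and take the projection. It has $N=O(k^{33/23})$ soft clauses and at most $2N$ variables. Let $\Delta=\lceil N^{1/3}\rceil$.

While some literal $v$ has hard arcs to literals of more than $\Delta$ other variables, branch. Either fix $\neg v$, or fix $v$ together with these literals; discard the second branch if they are inconsistent. This gives $2^{O((N/\Delta)\log N)}$ leaves.

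At a leaf, the primal graph is $H'$-induced-minor-free and has $O(N\Delta)$ edges. By Theorem~\ref{thm:sep}, each of its induced subgraphs has a balanced separator with $O(N^{2/3})$ vertices. Find such a separator by exhaustive search, try all its assignments, and recurse on the components. The recursion has depth $O(\log N)$.

One trial thus takes time $2^{O(N^{2/3}\log N)}|\phi|^{O(1)}$, where $N^{2/3}=O(k^{22/23})$. By Theorem~\ref{thm:soft}, $2^{O(k^{22/23}\log k)}$ trials suffice.
\end{proof}

\section{Proving the two structural statements}\label{sec:graph}

\subsection{Separators made of root paths}\label{sec:forest}
\begin{lemma}\label{lem:surface}
Let $M$ be a triangulation of a surface of fixed Euler genus $g$, and let $F$ be a spanning rooted forest of $M$ with $q$ trees. Then $M$ has a tree decomposition in which every bag is a union of $O(\sqrt q)$ root paths of $F$.
\end{lemma}
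\begin{proof}
Let $D$ be the subgraph of the dual of $M$ with all the faces as vertices, and with the duals of the edges outside $F$ as edges. For a vertex $x$ of $M$, let $F_x$ be its subtree. Let $\Phi(x)$ be the set of faces incident with a vertex of $F_x$.

The boundary of a thin neighbourhood of $F_x$ is a closed curve that visits exactly the faces of $\Phi(x)$. It crosses no edge of $F$, except that it crosses the parent edge of $x$ once. Hence $\Phi(x)$ is connected in $D$. It follows that $D$ is connected.

By Euler's formula, $|E(D)|-|V(D)|=q+g-2$. Repeatedly deleting vertices of degree at most one and suppressing vertices of degree two therefore leaves $O(q)$ vertices. The remaining graph embeds in the surface, so its treewidth is $O(\sqrt q)$~\cite{AST}. The same bound then holds for $D$.

In a tree decomposition of $D$ of this width, replace every face by the root paths of its three corners. A vertex $x$ now appears exactly in the bags that met $\Phi(x)$, and these form a subtree. Every edge of $M$ lies on a face, and so in a bag.
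\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Take the decomposition of Theorem~\ref{thm:rs}. Assign each member of $\cE$ to a node whose bag contains it. Choose a node such that each component of the tree without that node receives at most $k/2$ members. Let $J$ be its torso, and let $A$ be the set of apices of $J$.

Now let $F\subseteq G\setminus A$ be given. Put $G'=G[V(F)]$ and $J'=J[V(J)\cap V(F)]$. Call the components of $G'\setminus V(J')$ \emph{pieces}. Each piece intersects at most $k/2$ members of $\cE$. Its neighbourhood in $G'$ is a clique of $J'$ with at most $h$ vertices. If $J'$ is empty, take $Y=\emptyset$.

\paragraph{A forest in the torso.}
For $v\in V(J')$, let its parent be the next vertex of $J'$ on its root path in $F$, if there is one. This defines a spanning rooted forest $F'$ of $J'$. A root of $F'$ is either a root of $F$, or a neighbour of a piece that contains a root of $F$. So $F'$ has at most $hq$ trees.

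\paragraph{A forest in the surface.}
In the disc of each vortex, join consecutive society vertices $u_j,u_{j+1}$ if they are not yet adjacent in $J_0$. Also add a \emph{centre} adjacent to all the society vertices of the disc. Add further vertices and edges to obtain a triangulation $M\supseteq J_0$ of the surface.

Define a spanning rooted forest $F''$ of $M$ in three steps. First, each centre is a root, and its society vertices are its children. Second, each vertex of $J'$ that is in no vortex keeps its parent from $F'$, or remains a root; its parent edge belongs to $J_0$. Third, attach all other vertices of $M$ one at a time as new leaves.

The forest $F''$ has at most $hq+h$ trees. A root path of $F''$ contains at most one society vertex. Those of its vertices that are in $J'$ and in no vortex lie on a single root path of $F$. Apply Lemma~\ref{lem:surface} to $M$ and $F''$.

\paragraph{Restoring vortices and pieces.}
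For $x\in V(J')$, put $\pi(x)=\{x\}$ if $x$ is in no vortex, and $\pi(x)=\{u_j:x\in B_{u_j}\}$ otherwise. Each $\pi(x)$ is nonempty and connected in $M$. If $xy$ is an edge of $J'$, then $\pi(x)$ and $\pi(y)$ intersect or are adjacent. So replacing each bag $Q$ by $\{x\in V(J'):\pi(x)\cap Q\ne\emptyset\}$ gives a tree decomposition of $J'$. Each society vertex of $Q$ contributes at most $h$ vertices. Hence every new bag is contained in $O(\sqrt q)$ root paths of $F$.

For each piece, add a leaf whose bag is the piece together with its neighbourhood. Attach it to a node whose bag contains that neighbourhood, which is a clique of $J'$. This gives a tree decomposition of $G'$.

Assign each $e\in\cE$ that intersects a piece to the leaf of that piece. Assign every other $e$ to an old node whose bag contains $e\cap V(F)$. Choose a node such that each component of the tree without it receives at most $k/2$ members. We may choose an old node, because every added leaf receives at most $k/2$ members. Let $Y$ be a union of $O(\sqrt q)$ root paths of $F$ containing its bag. All members of $\cE$ that intersect a given component of $G'\setminus Y$ are assigned to one component of the tree, which proves the theorem.
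\end{proof}

\subsection{Projections exclude an induced minor}\label{sec:projection}
\begin{proof}[Proof of Lemma~\ref{lem:projection}]
Write $G=G_\psi$ and $G^*=G_{\psi^*}$. Two vertex sets \emph{touch} if they intersect or are adjacent. For each edge of $G^*$, choose a clause of $\psi^*$ on its ends. If that clause is hard, also choose a hard path of $\psi$ that defines it.

For a connected set $X$ of $G^*$, let $\hat X$ consist of $X$ and of the variables on the paths chosen for the edges inside $X$. Then $\hat X$ is connected in $G$. Using these paths and their twins, \emph{both} literals of each variable of $\hat X$ are reached from literals of $X$ by hard paths whose only terminal is the first literal.

We claim that if $\hat X$ and $\hat X'$ touch in $G$, then $X$ and $X'$ touch in $G^*$. This is clear if they share a terminal, or are joined by a soft clause. Suppose that they share a non-terminal $x$. Then a literal $a$ of $X$ reaches $x$, and a literal $a'$ of $X'$ reaches $\neg x$. Suppose instead that they are joined by a hard clause $(u\vee u')$. Then a literal $a$ of $X$ reaches $\neg u$, and a literal $a'$ of $X'$ reaches $\neg u'$. In both cases, taking the twin of the second path gives a hard walk from $a$ to $\neg a'$ with no terminal in its interior. So the variables of $a$ and $a'$ are equal or adjacent in $G^*$. This proves the claim.

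Suppose that $G^*$ has an induced minor model of $H'$. For $u\in V(H)$, let $X_u$ be the union of the branch sets of $u$ and of its neighbours in $H'$. For $uv\in E(H)$, let $X_{uv}$ be the union of the branch sets of the three vertices subdividing $uv$. Among all these connected sets, $X_{uv}$ intersects $X_u$ and $X_v$, and no other pairs touch. By the claim, the same holds in $G$ for the sets $\hat X_u$ and $\hat X_{uv}$.

For each $uv\in E(H)$, take a shortest path in $G[\hat X_{uv}]$ from $\hat X_u$ to $\hat X_v$. Add its interior to the branch set of one of its ends, starting from the sets $\hat X_u$. The resulting sets form an induced minor model of $H$ in $G$, a contradiction.
\end{proof}

\section{Negative results}\label{sec:negative}

The Satisfiability Hypothesis states that, for every $\epsilon>0$, 3-SAT on formulas of size $s$ cannot be solved in time $2^{O(s^{1-\epsilon})}$. It is not affected by the announced refutations of ETH~\cite{SH}. Under this hypothesis, in its randomized form for randomized algorithms, the following standard observation shows that the exponent $1/2$ cannot be lowered.

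\begin{observation}
If Vertex Cover above LP on planar graphs is solvable in time $2^{O(r^{1/2-\epsilon})}n^{O(1)}$ for some $0<\epsilon<1/2$, then 3-SAT is solvable in time $2^{O(s^{1-2\epsilon})}$.
\end{observation}
\begin{proof}
Lichtenstein's reductions~\cite{Lich} turn a formula of size $s$ into a planar instance of VC with $n=O(s^2)$ vertices, and we may assume $r\le n$.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

\paragraph{The exponent for string graphs.}
We do not know whether Theorem~\ref{thm:induced} holds with exponent $1/2$. Lemma~\ref{lem:voronoi} is valid in every graph. However, Theorem~\ref{thm:forest} fails for string graphs, since a large clique has a spanning star. One would have to determine the values on the neighbourhood of a canonical path as well.

\paragraph{Randomness and the logarithm.}
Can Theorem~\ref{thm:minor}(b) be made deterministic? Can its running time be improved to $2^{O(\sqrt k)}|\phi|^{O(1)}$, at least for planar graphs?

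\paragraph{Other trivial classes.}
Corollary~\ref{cor:vc} gives subexponential algorithms for classes $\cC$ of unbounded treewidth. Which hereditary classes $\cC$ make $\VCd\cC$ subexponential on planar graphs? Perfect graphs are a natural next case.

\paragraph{AI disclosure.}
This paper, including its proofs, was produced by a large language model.

\end{document}
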